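\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hypergeo}{\operatorname{Hypergeo}}

\title{Characterizing polynomial Pickands functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial Pickands functions of degree at most $m+2$ were characterized by Guillotte and Perron in terms of their Bernstein coefficients. We give a short proof of the whole characterization, including the coefficient formulas and the parameterization by an intersection of two ellipsoids. The coefficients of a Pickands function are obtained by taking one second difference. Those of its second derivative are read off from one factorization $F(s)F(-s)$. Neither the spectral measure nor the theorem of Luk\'acs is assumed. Beyond elementary calculus, the only tool is the fundamental theorem of algebra.
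\end{abstract}

\section{Introduction}

A bivariate extreme value copula can be written as
\[
C_A(u,v)=(uv)^{A(\log v/\log uv)},\qquad 0<u,v<1,
\]
where the Pickands function $A\colon[0,1]\to\mathbb{R}$ is subject to two requirements:
\begin{enumerate}
\item \textit{Bounds}: $(1-t)\vee t\le A(t)\le 1$ for every $t\in[0,1]$.
\item \textit{Shape}: $A$ is a convex function.
\end{enumerate}
For a polynomial $A$, these amount to
\begin{equation}\label{eq:pick}
A''\ge0\text{ on }[0,1],\qquad A(0)=A(1)=1,\qquad -A'(0)\le1,\qquad A'(1)\le1.
\end{equation}
Indeed, the bounds fix the values at $0$ and $1$, and then give the inequalities on the slopes by difference quotients. Conversely, a convex function lies below its chord and above its tangents at $0$ and $1$, so \eqref{eq:pick} gives the bounds.

Quadratic and cubic Pickands functions appear as the mixed models in Tawn \cite{T88}. Conditions for arbitrary degree were proposed by Kl\"uppelberg and May \cite{KM06}. Guillotte and Perron \cite{GP16} pointed out that these are not sufficient, and gave the exact description in their main result, Theorem~3.5 of that paper. Marcon \textit{et al.} \cite{MPA16} also work in the Bernstein basis, and pass between $A$ and its spectral measure by differencing and summing coefficients. Their convexity constraints are linear, and are sufficient but not necessary. We know of no proof of the exact description other than that of \cite{GP16}.

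That proof quotes the theorem of Luk\'acs, also attributed to Markov, on polynomials that are nonnegative on an interval. Szeg\H{o} \cite{S75}, Theorem~1.21.1, derives this theorem from the Fej\'er--Riesz theorem. A more elementary route is to move to the half-line by the Goursat transform, see Powers and Reznick \cite{PR00}, to build a representation $f^2+xg^2$ there one factor at a time, and to transform back. This is carried out by Nie and Demmel \cite{ND04}, Section~4, which is the work closest to ours on this point.

Our starting observation is that the hypergeometric formulas of \cite{GP16} are already the half-line identity $G=f^2+xg^2$, written coefficient by coefficient. There is then no need for the theorem on the interval, or for its conversion to the Bernstein basis. The half-line identity is classical, and we prove it with two classical devices: the spectral factorization $F(s)F(-s)$ of systems theory, and the splitting of $F$ into even and odd parts used in Dandelin--Graeffe root squaring. Nie and Demmel use the same splitting in the other direction, to obtain $F$ from $f$ and $g$. For the rest, we use the fact, familiar from finite differences, that the second derivative and the second difference have the same Green's function. We claim no novelty for these tools, only for the reduction of the characterization to them.

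Section~\ref{sec:bern} collects the few facts needed about the Bernstein basis. Section~\ref{sec:char} contains two lemmas, followed by the characterization and the parameterization. Section~\ref{sec:concl} compares the argument with the earlier one.

\section{Bernstein polynomials}\label{sec:bern}

We write $\Pol_m$ for the real polynomials of degree at most $m$, with $\Pol_{-1}=\{0\}$, and we keep the main notation of \cite{GP16}. A binomial coefficient $\binom mk$ is zero unless $0\le k\le m$.

\subsection{The basis}

Every $P\in\Pol_m$ has a unique expansion
\[
P=\sum_{k=0}^m c(k,m;P)\,b_{k,m},\qquad b_{k,m}(t)=\binom mk t^k(1-t)^{m-k}.
\]
Let $\Delta$ denote the forward difference in $k$. Evaluation at the endpoints and the identity $b_{k,m}'=m(b_{k-1,m-1}-b_{k,m-1})$ give
\begin{equation}\label{eq:rules}
\begin{gathered}
P(0)=c(0,m;P),\qquad P(1)=c(m,m;P),\\
c(k,m-1;P')=m\,\Delta c(k,m;P),\qquad 0\le k<m.
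\end{gathered}
\end{equation}

\subsection{Generating polynomials}

For $P\in\Pol_m$, put
\begin{equation}\label{eq:gen}
G_m(P,x)=\sum_{k=0}^m\binom mk c(k,m;P)\,x^k=(1+x)^mP\Bigl(\frac{x}{1+x}\Bigr).
\end{equation}
This is the Goursat transform for $[0,1]$, and its coefficients are the scaled Bernstein coefficients of Farouki and Rajan \cite{FR88}. By the first expression, $P\mapsto G_m(P,\cdot)$ is a linear bijection of $\Pol_m$. By the second, and by continuity at $t=1$, we have $P\ge0$ on $[0,1]$ if and only if $G_m(P,\cdot)\ge0$ on $[0,\infty)$.

For $0\le\ell\le2d$, let $Y\sim\Hypergeo(\ell,d,2d)$, so that $Y=i$ with probability $\binom di\binom d{\ell-i}/\binom{2d}{\ell}$. For $P\in\Pol_d$, set
\[
\sigma(\ell,d;P)=\mathrm{E}\{c(Y,d;P)\,c(\ell-Y,d;P)\},
\]
and let $\sigma(\ell,d;P)=0$ for all other integers $\ell$. Expanding the square of the sum in \eqref{eq:gen} gives
\begin{equation}\label{eq:square}
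G_d(P,x)^2=\sum_{\ell=0}^{2d}\binom{2d}{\ell}\sigma(\ell,d;P)\,x^\ell .
\end{equation}

\section{The characterization}\label{sec:char}

Fix $m\ge0$, and write $n=m+2$ and $w_j=(j+1)/n$ for $j=0,\dots,m$. For $h\in\Pol_m$, let
\begin{align*}
L_0(h)&=\frac1{m+1}\sum_{j=0}^m(1-w_j)\,c(j,m;h),\\
L_1(h)&=\frac1{m+1}\sum_{j=0}^m w_j\,c(j,m;h).
\end{align*}
As in \cite{GP16}, $\mathcal{A}_{m+2}$ is the set of Pickands functions in $\Pol_{m+2}$, and $\mathcal{H}_m$ is the set of $h\in\Pol_m$ that are nonnegative on $[0,1]$ and obey the \textit{endpoint derivatives conditions}
\begin{equation}\label{eq:end}
L_0(h)\le1,\qquad L_1(h)\le1.
\end{equation}

\subsection{Two representation lemmas}

The first lemma recovers $A$ from $A''$ by means of the kernel
\begin{equation}\label{eq:K}
K(t,w)=\{(1-t)w\}\wedge\{t(1-w)\}=t(1-w)-(t-w)_+,\qquad t,w\in[0,1],
\end{equation}
which vanishes at $t=0$ and at $t=1$.

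\begin{lemma}\label{lem:green}
For $h\in\Pol_m$, there is exactly one function $A$ on $[0,1]$ with $A''=h$ and $A(0)=A(1)=1$. It belongs to $\Pol_n$ and satisfies
\begin{align}
A(t)&=1-\int_0^1K(t,w)h(w)\,\mathrm{d}w, &&0\le t\le1,\label{eq:int}\\
c(k,n;A)&=1-\frac1{m+1}\sum_{j=0}^mK(k/n,w_j)\,c(j,m;h), &&0\le k\le n,\label{eq:htoA}\\
c(k,m;h)&=n(n-1)\,\Delta^2c(k,n;A), &&0\le k\le m.\label{eq:Atoh}
\end{align}
Moreover, $-A'(0)=L_0(h)$ and $A'(1)=L_1(h)$.
\end{lemma}

\begin{proof}
Two solutions differ by an affine function vanishing at $0$ and $1$, so they coincide. By \eqref{eq:K}, the right side of \eqref{eq:int} equals $1$ at both endpoints and is an affine function plus $\int_0^t(t-w)h(w)\,\mathrm{d}w$. It is therefore the solution, and it lies in $\Pol_n$. Applying \eqref{eq:rules} twice gives \eqref{eq:Atoh}.

Let $a_k$ be the right side of \eqref{eq:htoA}, so that $a_0=a_n=1$. The sequence
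\[
k\mapsto nK(k/n,w_j)=k(1-w_j)-(k-j-1)_+
\]
has second difference $-1$ at $k=j$ and $0$ elsewhere. Since $m+1=n-1$, it follows that $n(n-1)\Delta^2a_k=c(k,m;h)$. By \eqref{eq:rules}, $\sum_k a_kb_{k,n}$ is then also a solution, which proves \eqref{eq:htoA}. The same sequence equals $1-w_j$ at $k=1$ and $w_j$ at $k=n-1$. Hence $-A'(0)=n(1-a_1)=L_0(h)$ and $A'(1)=n(1-a_{n-1})=L_1(h)$.
\end{proof}

The second lemma deals with nonnegativity.

\begin{lemma}\label{lem:half}
A polynomial $G\in\Pol_m$ is nonnegative on $[0,\infty)$ if and only if $G(x)=f(x)^2+xg(x)^2$ for some $f\in\Pol_{\lfloor m/2\rfloor}$ and $g\in\Pol_{\lfloor(m-1)/2\rfloor}$.
\end{lemma}

\begin{proof}
Sufficiency is clear, as is the case $G=0$. Let $G\ne0$ be nonnegative on $[0,\infty)$. Its leading coefficient is $\gamma^2$ for some $\gamma>0$, and its positive roots have even multiplicity. The roots outside $(-\infty,0]$, counted with multiplicity, therefore fall into pairs $z,\bar z$. For each pair choose conjugate square roots of $-z$ and $-\bar z$, and for each root $z\le0$ choose a real square root of $-z$. This gives
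\[
G(x)=\gamma^2\prod_{i=1}^r(\zeta_i^2+x),\qquad r\le m,
\]
with a list $\zeta_1,\dots,\zeta_r$ that is permuted by conjugation. Thus $F(s)=\gamma\prod_{i}(\zeta_i+s)$ is real and of degree at most $m$. Separating even and odd powers, write $F(s)=f(-s^2)+s\,g(-s^2)$, with $f\in\Pol_{\lfloor m/2\rfloor}$ and $g\in\Pol_{\lfloor(m-1)/2\rfloor}$. Then
\[
G(-s^2)=F(s)F(-s)=f(-s^2)^2-s^2g(-s^2)^2,
\]
which is the required polynomial identity in $x=-s^2$.
\end{proof}

\begin{example}[$m=2$]
Take $F(s)=\alpha+\beta s+\delta s^2$. Then $f(x)=\alpha-\delta x$ and $g(x)=\beta$, so the quadratics that are nonnegative on $[0,1]$ are those with Bernstein coefficients $(c_0,c_1,c_2)=(\alpha^2,\ \beta^2/2-\alpha\delta,\ \delta^2)$. This is the region $c_0,c_2\ge0$, $c_1\ge-\sqrt{c_0c_2}$, used in \cite{GP16} to describe $\mathcal{A}_4$.
\end{example}

\subsection{Polynomial Pickands functions}

We can now prove Theorem~3.5 of \cite{GP16}. Formulas \eqref{eq:even} and \eqref{eq:odd} below are the ones given there, with the hypergeometric expectations abbreviated by $\sigma$.

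\begin{theorem}[Characterization]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $m\ge1$. A polynomial $h\in\Pol_m$ lies in $\mathcal{H}_m$ if and only if \eqref{eq:end} holds and there are $P\in\Pol_{\lfloor m/2\rfloor}$ and $Q\in\Pol_{\lfloor(m-1)/2\rfloor}$ such that, for $k=0,\dots,m$,
\begin{equation}\label{eq:even}
c(k,m;h)=\sigma\bigl(k,\tfrac m2;P\bigr)+\frac{k(m-k)}{m(m-1)}\,\sigma\bigl(k-1,\tfrac{m-2}2;Q\bigr)
\end{equation}
if $m$ is even, and
\begin{equation}\label{eq:odd}
c(k,m;h)=\frac km\,\sigma\bigl(k-1,\tfrac{m-1}2;P\bigr)+\frac{m-k}m\,\sigma\bigl(k,\tfrac{m-1}2;Q\bigr)
\end{equation}
if $m$ is odd.
\item[(ii)] Let $m\ge0$ and $h\in\mathcal{H}_m$. Then \eqref{eq:int} defines an element $A$ of $\mathcal{A}_{m+2}$, with coefficients \eqref{eq:htoA}.
\item[(iii)] Let $m\ge0$ and $A\in\mathcal{A}_{m+2}$. Then $h=A''$ is an element of $\mathcal{H}_m$, with coefficients \eqref{eq:Atoh}.
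\end{enumerate}
\end{theorem}

\begin{proof}
(i) Multiply \eqref{eq:even} and \eqref{eq:odd} by $\binom mk$. The four weights in front of $\sigma$ become, in order,
\[
\binom mk,\qquad\binom{m-2}{k-1},\qquad\binom{m-1}{k-1},\qquad\binom{m-1}k .
\]
By \eqref{eq:square}, the two systems therefore express the equality of the coefficients of $x^k$, $k=0,\dots,m$, in
\begin{equation}\label{eq:Gh}
G_m(h,x)=
\begin{cases}
G_{m/2}(P,x)^2+x\,G_{(m-2)/2}(Q,x)^2,& m\text{ even},\\
x\,G_{(m-1)/2}(P,x)^2+G_{(m-1)/2}(Q,x)^2,& m\text{ odd}.
\end{cases}
\end{equation}
Each $G_d$ is a bijection of $\Pol_d$. By Lemma~\ref{lem:half}, such $P$ and $Q$ exist exactly when $G_m(h,\cdot)\ge0$ on $[0,\infty)$, that is, when $h\ge0$ on $[0,1]$.

(ii) and (iii) In both cases $A''=h$ and $A(0)=A(1)=1$. Lemma~\ref{lem:green} gives the coefficients, and turns \eqref{eq:pick} into the conditions $h\ge0$, $L_0(h)\le1$ and $L_1(h)\le1$. These define $\mathcal{H}_m$.
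\end{proof}

The parameterization, Theorem~3.6 of \cite{GP16}, now follows by the argument given there, which we include for completeness. For $m\ge0$, let $\theta\in\mathbb{R}^{m+1}$ list the Bernstein coefficients of $P\in\Pol_{\lfloor m/2\rfloor}$ and then those of $Q\in\Pol_{\lfloor(m-1)/2\rfloor}$, and put
\[
h_\theta(t)=
\begin{cases}
P(t)^2+t(1-t)Q(t)^2,& m\text{ even},\\
tP(t)^2+(1-t)Q(t)^2,& m\text{ odd}.
\end{cases}
\]
Dividing \eqref{eq:Gh} by $(1+x)^m$ and setting $t=x/(1+x)$ shows that \eqref{eq:Gh} is equivalent to $h=h_\theta$. In particular, for $m\ge1$ the coefficients of $h_\theta$ are given by \eqref{eq:even} or \eqref{eq:odd}.

\begin{theorem}[Parameterization]
For $m\ge0$, the set $\Theta_m=\{\theta: h_\theta\in\mathcal{H}_m\}$ is the intersection of two ellipsoids in $\mathbb{R}^{m+1}$, and $\theta\mapsto h_\theta$ maps it onto $\mathcal{H}_m$.
\end{theorem}

\begin{proof}
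The map is onto by Theorem~\ref{thm:main}(i) if $m\ge1$, and because $h_\theta=\theta^2$ if $m=0$. Since $h_\theta\ge0$ on $[0,1]$, we have $\Theta_m=E_0\cap E_1$, where $E_i=\{\theta:L_i(h_\theta)\le1\}$. Differentiating \eqref{eq:int} at the endpoints and using Lemma~\ref{lem:green}, we get
\[
L_0(h_\theta)=\int_0^1(1-w)h_\theta(w)\,\mathrm{d}w,\qquad L_1(h_\theta)=\int_0^1w\,h_\theta(w)\,\mathrm{d}w .
\]
These are quadratic forms in $\theta$. They are positive definite because $h_\theta$ vanishes identically only when $P=Q=0$. Hence $E_0$ and $E_1$ are ellipsoids.
\end{proof}

\section{Concluding remarks and comments}\label{sec:concl}

\subsection*{From $h$ to $A$}

In \cite{GP16}, parts (ii) and (iii) rest on an integral representation theorem involving the spectral measure (Theorem~3.1 there). Formula \eqref{eq:htoA} is then found by evaluating three integrals of Bernstein polynomials as binomial expectations and recombining them (Lemma~3.3 there), and \eqref{eq:end} comes from a further integration. In the proof above no basis polynomial is integrated. Formula \eqref{eq:htoA} is checked by a second difference, and $L_0$ and $L_1$ are read from its cases $k=1$ and $k=n-1$. This also accounts for the resemblance between \eqref{eq:int} and \eqref{eq:htoA} noticed in \cite{GP16}: the same kernel inverts both operators. The representation theorem of \cite{GP16} also covers nonpolynomial functions, but the characterization does not need that generality.

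\subsection*{The nonnegativity condition}

To make part (i) self-contained along the earlier lines, one must first prove the theorem of Luk\'acs. On the elementary route of \cite{ND04}, this takes a representation for each type of real factor, a product identity for the forms $f^2+xg^2$, a recursion over the factors, and a transfer to the interval. One must then convert the result into \eqref{eq:even} and \eqref{eq:odd}, which the appendix of \cite{GP16} does by four conditioning arguments on Bernoulli sums. Here the single polynomial $F$ supplies $f$, $g$ and their degree bounds at once, and the conversion is a multiplication by $\binom mk$. The theorem of Luk\'acs, which says that every $h\in\Pol_m$ nonnegative on $[0,1]$ is some $h_\theta$, comes out as a by-product.

\begin{thebibliography}{9}

\bibitem{FR88} Farouki, R.T. and Rajan, V.T. (1988). Algorithms for polynomials in Bernstein form. \textit{Comput. Aided Geom. Design} \textbf{5} 1--26.

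\bibitem{GP16} Guillotte, S. and Perron, F. (2016). Polynomial Pickands functions. \textit{Bernoulli} \textbf{22} 213--241. arXiv:1601.03906.

\bibitem{KM06} Kl\"uppelberg, C. and May, A. (2006). Bivariate extreme value distributions based on polynomial dependence functions. \textit{Math. Methods Appl. Sci.} \textbf{29} 1467--1480.

\bibitem{MPA16} Marcon, G., Padoan, S.A. and Antoniano-Villalobos, I. (2016). Bayesian inference for the extremal dependence. \textit{Electron. J. Stat.} \textbf{10} 3310--3337. arXiv:1601.01462.

\bibitem{ND04} Nie, J. and Demmel, J.W. (2004). Shape optimization of transfer functions. arXiv:math/0411185.

\bibitem{PR00} Powers, V. and Reznick, B. (2000). Polynomials that are positive on an interval. \textit{Trans. Amer. Math. Soc.} \textbf{352} 4677--4692.

\bibitem{S75} Szeg\H{o}, G. (1975). \textit{Orthogonal Polynomials}, 4th ed. Providence, RI: Amer. Math. Soc.

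\bibitem{T88} Tawn, J.A. (1988). Bivariate extreme value theory: Models and estimation. \textit{Biometrika} \textbf{75} 397--415.

\end{thebibliography}
\end{document}
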